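# OPTIMAL DESIGN PAIRS UNDER THE GENERAL CRITERION OF MINIMUM ABERRATION

Claude

*Autonomous unpublished manuscript*

Cheng and Tang (2005) introduced a class of aberration criteria for two-level designs in which $S$ effects are fitted along with the main effects of $m$ factors. They minimized the first component of the word length pattern when the run size exceeds $m$ by a power of two. We find the minimum of this component over design pairs for all values of the parameters, together with all pairs attaining it. We then treat the entire pattern. Whenever the minimum is positive, we either give a minimum aberration pair explicitly or reduce the problem exactly to a smaller one in which the minimum is zero. For prescribed models with few additional effects, we show that the complement of an optimal design has minimum rank up to a sharp threshold, given by the constant $\sqrt6-2$.

**1. Introduction.** This paper is concerned with choosing a regular two-level design when the fitted model contains more than main effects. Cheng and Tang (2005) extended the minimum aberration criterion of Fries and Hunter (1980) to this setting. They split the columns of a saturated $n$-run design into a set $D_1$ for the main effects of $m$ major factors, a set $D_2$ for $S$ additional effects and an unused set $D_3$. Their Theorem 2 expresses the word length pattern $(N_2,N_3,\ldots)$ through $(D_2,D_3)$. From it they obtained their Theorem 3, which says that $N_2$ is minimized if $D_2\cup D_3$ is itself a saturated design. That result requires $n-m$ to be a power of two and concerns $N_2$ only.

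More is known when $S=0$. Complementary designs were studied by Tang and Wu (1996) and Suen, Chen and Wu (1997), and weak minimum aberration designs by Chen and Hedayat (1996). Juan and Palomo (2002) and Butler (2003) reduced the case $m>n/2$ to designs with fewer runs. For $S>0$, blocked designs were considered by Chen and Cheng (1999), Xu (2006) and Zhao, Li and Karunamuni (2013), and Ke and Tang (2003) tabulated small designs with important 2-factor interactions (2fi's). In additive combinatorics, Huczynska, Rakhmonov and Yip (2026) recently proved a rearrangement inequality in $\mathbb F_2^k$, which is one of our main tools.

Section 2 determines the minimum of $N_2$ and all minimizers, for every $n$, $m$ and $S$. Section 3 contains the main result, on sequential minimization of the whole pattern. In these two sections $D_2$ is unrestricted, as in Theorem 3 of Cheng and Tang. This is the member of their class in which the additional effects are main effects of minor factors, and it bounds every other member. Section 4 turns to models that restrict $D_2$.

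We do not minimize $N_3,N_4,\ldots$ in problems where $N_2$ can be made zero. For $S=0$ that is the classical open problem of finding minimum aberration designs of resolution at least IV.

We now fix notation. Let $n=2^k$, and regard columns as nonzero vectors of $V=\mathbb F_2^k$, so that multiplication of columns becomes addition. Vectors are labeled $0,\ldots,n-1$ by their binary expansions (Yates order), and $[a,b)$ is the set of vectors with labels $a,\ldots,b-1$. A *pair* consists of disjoint sets $D_1,D_2\subset V\setminus\{0\}$ of sizes $m\ge1$ and $S\ge0$. It need not span $V$, although it must do so if $m+S\ge n/2$. The pattern in equation (10) of Cheng and Tang (2005) is

$$N_j=\#\{j\text{-subsets of }D_1\text{ whose sum lies in }D_1\cup D_2\}.$$

A pair has *minimum aberration* (MA) if it sequentially minimizes $N_2,N_3,\ldots$, and *weak MA* if it minimizes $N_2$. Put

$$C=D_3\cup\{0\},\qquad c=|C|=n-m-S,\qquad w=2^{\lceil\log_2c\rceil}.$$

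Let $\|x\|$ be the distance from the integer $x$ to the nearest multiple of $w$, and let $e=\|m\|$. Thus $e\le w/2<c\le w$. We write $\langle X\rangle$ for the span of $X$, $1_X$ for its indicator, and $g^{*j}$ for the $j$-fold convolution of a function $g$.

**2. Weak aberration for arbitrary design pairs.**

2.1. *A reformulation of the criterion.* For sets $X,Z\subset V$, define

$$T_j(X,Z)=\#\{(x_1,\ldots,x_j)\in X^j:x_1+\cdots+x_j\in Z\},$$

$$\partial(X,Z)=|X||Z|-T_2(X,Z).$$

Then $\partial(X,Z)$ counts the $(x,z)\in X\times Z$ with $x+z\notin X$. It is unchanged if $X$ is translated or complemented.

LEMMA 1. *A pair has MA if and only if it sequentially maximizes $T_2(D_1,C),T_3(D_1,C),\ldots$. Moreover, $2N_2=m(m-c)+\partial(D_1,C)$.*

PROOF. Exactly $\binom mi-N_i$ of the $i$-subsets of $D_1$ have their sum in $C$, where $N_0=0$ and $N_1=m$. Classifying $j$-tuples by the set of entries occurring an odd number of times gives

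$$T_j(D_1,C)=\sum_{i\le j}\alpha_{ij}\Big\{\binom mi-N_i\Big\}.$$

The $\alpha_{ij}$ depend only on $i$, $j$ and $m$, and $\alpha_{jj}=j!$ for $j\le m$. In particular, $T_2(D_1,C)=m^2-2N_2$. □

For $z\ne0$, the *$z$-compression* of a function rearranges its two values on each set $\{x,x+z\}$ so that the larger value has the smaller label. Sets are compressed through their indicators. The next lemma is due to Huczynska, Rakhmonov and Yip (2026). We include a proof because the individual compressions are needed later.

LEMMA 2. *Let $g_1,\ldots,g_j$ be nonnegative functions on $V$. Applying the same compression to all of them does not decrease $g_1*\cdots*g_j(0)$. Finitely many such steps make every $g_i$ nonincreasing in Yates order.*

PROOF. The smaller members of the sets $\{x,x+z\}$ form a hyperplane $H$. The convolution at $0$ is the sum, over $x_1,\ldots,x_j\in H$ adding to $0$, of

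$$\tfrac12\prod_i\{g_i(x_i)+g_i(x_i+z)\}+\tfrac12\prod_i\{g_i(x_i)-g_i(x_i+z)\}.$$

Compression replaces each difference by its absolute value. A step that changes some function decreases $\sum_i\sum_x\operatorname{label}(x)g_i(x)$, and there are finitely many rearrangements. Functions fixed by every compression are nonincreasing. □

2.2. *The cases of equality.* Put $\phi(x)=\|x\|(c-\|x\|)$. We need one form of the theorem of Kneser (1953): if $|X+X|<2|X|$, then $|X+X|=2|X+K|-|K|$, where $K$ is the stabilizer of $X+X$.

PROPOSITION 1. *Let $C$ be any set of $c$ vectors containing $0$, and let $W=\langle C\rangle$. Every $X\subset V$ satisfies $\partial(X,C)\ge\phi(|X|)$. Equality holds if and only if*

$$1_X=1_P+\sigma1_E,\qquad |E|=\big\||X|\big\|,\qquad E+E\subset C,\tag{1}$$

*where $P$ is a union of cosets of $W$ and $\sigma=\pm1$.*

PROOF. The case $c=1$ is trivial, so let $c\ge2$. Under (1), $E$ lies in one coset of $W$, and $\partial(X,C)=\partial(E,C)=|E|(c-|E|)$. If $X$ and $C$ are initial segments, then (1) holds with $E$ inside a coset of $[0,w/2)$. The inequality now follows from Lemma 2.

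Suppose that equality holds. We prove (1) by induction on $\dim W$. Call a coset of $W$ *partial* if it meets both $X$ and its complement.

*Step 1: there is at most one partial coset.* Let $h=w/2$, and let $\bar x$ be the residue of $x$ modulo $h$. Then

$$\phi(x)=(c-h)\|x\|+\psi(x),\qquad \psi(x)=\bar x(h-\bar x).$$

The quantity $\psi(a)+\psi(b)-\psi(a+b)$ equals $2\bar a\bar b$ if $\bar a+\bar b\le h$, and $2(h-\bar a)(h-\bar b)$ otherwise. So $\phi$ is subadditive, and strictly so if $h$ divides neither $a$ nor $b$. It is also strict if $\|a\|=h$ and $\|b\|>0$, because then $\|a+b\|<\|a\|+\|b\|$. Hence $\phi(a+b)<\phi(a)+\phi(b)$ whenever $w$ divides neither $a$ nor $b$.

Let $X_1,X_2,\ldots$ be the parts of $X$ in the partial cosets. We have

$$\partial(X,C)=\sum_i\partial(X_i,C)\ge\sum_i\phi(|X_i|)\ge\phi(|X|).$$

Equality forces $\phi(|X_i|)=\partial(X_i,C)$, which is positive because $C$ spans $W$. Thus $w$ divides no $|X_i|$, and there is at most one $X_i$.

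*Step 2: the partial coset.* After translating and complementing, we may assume that $V=W$ and $|X|\le|W|/2$. If $|X|\le w/2$, equality says that $T_2(X,C)=|X|^2$, so $X+X\subset C$, as required. We show that

$$w/2<|X|\le|W|/2\tag{2}$$

is impossible.

Under (2), compress $X$ and $C$ together until they are initial segments. Equality persists, and eventually $C$ spans only $w<|W|$ vectors. Consider the first step at which the span drops. Rename the sets just before this step $X,C$, and let $X',C'$ be their $z$-compressions. Since $C\subset C'+\{0,z\}$, the space $H=\langle C'\rangle$ is a hyperplane of $W$ and $z\notin H$. By Step 1 and (2), $X'$ lies in one coset of $H$.

Let $p:W\to H$ be the projection along $z$. It is one-to-one on $X$ and on $C$, $p(C)=C'$, and $p(X)$ is a translate of $X'$. By induction and (2),

$$p(X)=H\setminus E,\qquad E+E\subset C',\qquad |E|\le w/2<|X|.$$

In particular $|H|<2|X|$, so every $u\in H$ equals $p(x+x')$ for some $x,x'\in X$. Call $u$ *good* if all such $x,x'$ have the same sum, and denote that sum by $\tilde u$.

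Because $T_2(X,C)=T_2(p(X),C')$, the condition $p(x+x')\in C'$ implies $x+x'\in C$. So every element of $C'$ is good, and $C\subset X+X$.

Let $u,v$ be good with $u+v\notin C'$, and let $x,x'\in X$ satisfy $p(x+x')=u+v$. The vectors $p(x)+u$ and $p(x)+v$ cannot both lie in $E$, since $E+E\subset C'$. So one of them is $p(x'')$ with $x''\in X$, and

$$x+x'=(x+x'')+(x''+x')=\tilde u+\tilde v.$$

Hence $u+v$ is good. The good elements therefore form a subspace, which must be $H$.

It follows that $|X+X|=|H|<2|X|$. By Kneser's theorem, the power of two $|X+X|$ is an odd multiple of $|K|$, so $X+X=K$. This is a proper subspace of $W$ containing $C$, a contradiction. □

2.3. *The minimum of $N_2$.* The pair with $D_1=[n-m,n)$ and $C=[0,c)$ attains equality in Proposition 1, since $D_1$ is a translate of $[0,m)$. Lemma 1 gives the following.

THEOREM 1. *For all $n$, $m$ and $S$ with $m+S<n$,*

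$$\min N_2=\tfrac12(m-e)(m+e-c).\tag{3}$$

*A pair has weak MA if and only if $X=D_1$ has the form* (1).

Lemma 3 of Cheng and Tang (2005) amounts to the bound $\partial\ge0$, and their Theorem 3 is an instance of $e=0$. Given Lemma 1, the value (3) is a short consequence of the inequality of Huczynska, Rakhmonov and Yip (2026). Those authors also characterize equality when $X=C$, recovering a result of Samotij and Sudakov (2016). The characterization for different sets $X$ and $C$ is what allows us to go beyond $N_2$.

**3. Theory of minimum aberration pairs.** If $m\le w/2$, then $e=m$ and (3) is zero. This section treats all remaining cases, which include every case with $m>|D_3|$.

3.1. *Two auxiliary results.* Suppose that $1_{D_1}=1_P+\sigma1_E$, where $P$ is a union of cosets of a subspace $W\supset C$, $E\subset a+W$ and $|E|=e$. Expand $1_{D_1}^{*j}$ binomially. Since $1_P^{*i}$ is constant on cosets of $W$ for $i\ge1$, we get

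$$T_j(D_1,C)=c\sum_{i=1}^j\binom ji(\sigma e)^{j-i}1_P^{*i}\big((j-i)a\big)+\sigma^jT_j(E,C).\tag{4}$$

When $|W|=w$, let $g$ be the function on $V/W$ giving the proportion of each coset that lies in $D_1$. Comparing (4) with the same identity for $W$ in place of $C$ yields

$$T_j(D_1,C)=cw^{j-1}g^{*j}(0)+\sigma^j\{T_j(E,C)-(c/w)T_j(E,W)\}.\tag{5}$$

The next lemma optimizes the first term. For a set $Q$ of nonzero vectors, put $t(Q)=1_Q^{*3}(0)$. For an integer $q\ge0$, let $\ell$ be the smallest power of two exceeding $q$, and put

$$y=\ell-q,\qquad \tau(q)=q^2-qy+(y-1)(y-2).$$

LEMMA 3. (i) *If $|Q|=q$, then $t(Q)\le\tau(q)$. Equality holds for $Q=[1,q+1)$, and equality implies $|\langle Q\rangle|=\ell$.*

(ii) *Fix $q$ and $0\le\theta<1$. Consider the functions $g=1_Q+\theta1_{\{a\}}$ with $|Q|=q$ and $a\notin Q\cup\{0\}$, where $a$ is omitted if $\theta=0$. The choice $Q=[1,q+1)$, $a=q+1$ sequentially maximizes $g^{*3}(0),g^{*4}(0),\ldots$.*

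PROOF. For (i), apply Proposition 1 to $X=C=Q\cup\{0\}$. Here $w=\ell$, $\||X|\|=y-1$ and $T_2(X,X)=t(Q)+3q+1$, which gives the bound. In the case of equality, $P$ is nonempty and $|P|\le|X|+y-1=\ell$, so $|\langle Q\rangle|=\ell$.

For (ii), we may assume $q+\theta>0$. We have

$$g^{*3}(0)=(1-\theta)t(Q)+\theta\,t(Q\cup\{a\}),\tag{6}$$

and the stated choice maximizes both terms. By (i), the support of any other maximizer lies, after a linear change of coordinates, in $U=[0,L)$, where $L/2\le\lceil q+\theta\rceil<L$ and $L$ is a power of two.

Put $h=1_U-1_{\{0\}}-g$. This is a nonnegative function with a fixed multiset of values, and

$$g^{*j}(0)=\text{constant}+(-1)^j\sum_{i=0}^j\binom jih^{*i}(0).$$

By triangularity, it suffices to show that the stated choice maximizes $(-1)^ih^{*i}(0)$ for each $i$. For that choice $h$ is supported in $[L/2,L)$, so $h^{*i}(0)=0$ for odd $i$. For even $i$, the value $h^{*i}(0)$ is invariant under translation of $h$. The translate of $h$ by the vector labeled $L-1$ is nonincreasing, so Lemma 2 applies. □

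3.2. *The main result.* Write $m=qw+\rho$ with $0\le\rho<w$. Two cases play a special role:

(a) $0<\rho\le w/2$ and $q+2$ is a power of two; here put $u=2w$.

(b) $0<\rho\le w-c$ and $q+2$ is not a power of two; here put $u=w$.

THEOREM 2. *Suppose that $m>w/2$.*

(i) *Outside cases* (a) *and* (b), *the pair with*

$$D_1=[w,w+m),\qquad D_3=[1,c)\tag{7}$$

*has minimum aberration.*

(ii) *In cases* (a) *and* (b), *let $E$ and $C\ni0$ be disjoint subsets of $[0,u)$ of sizes $\rho$ and $c$. The pair with*

$$D_1=E\cup[u,u+qw),\qquad D_3=C\setminus\{0\}\tag{8}$$

*has minimum aberration if and only if $\big(E,\,[0,u)\setminus(E\cup C)\big)$ has minimum aberration among $u$-run pairs with the same set sizes. In this smaller problem the minimum of $N_2$ is zero.*

PROOF. By Theorem 1 we need only compare pairs of the form (1), with $W=\langle C\rangle$ and $E\subset a+W$. Call such a pair *inner* if $\varnothing\ne E\subset W$, and *outer* otherwise. Put $\theta=\rho/w$.

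*Outer pairs.* Here $1_{D_1}$ is constant on $W$, so $D_1\cap W=\varnothing$. Thus $m\le n-w$, and the pair (7) exists.

If $c\ge2$, choose subspaces $K\subset W'\subset W$ of sizes $w/2$ and $w$. Replace $C$ by a set of the same size between $K$ and $W'$, and replace $E$ by an $e$-subset of $a+K$. The sum in (4) is unchanged. The last term remains $0$ for odd $j$, and takes its largest possible value $e^j$ for even $j$. So no $T_j$ decreases. Call the resulting pair *normal*. If $c=1$, every pair is regarded as normal.

For a normal pair, apply (5) with the subspace of size $w$. Its last term is $0$ for odd $j$ and $(1-c/w)e^j$ for even $j$, and $g$ has the form in Lemma 3(ii). The pair (7) is normal and has the optimal $g$. Hence no outer pair is better than (7).

*Inner pairs.* If $W\subset P$, then $C\subset E$, which is impossible as $e<c$. So $P\cap W=\varnothing$, $\sigma=1$ and $0<\rho=e\le w/2$. This proves (i) when $\rho=0$ or $\rho>w/2$.

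From now on let $0<\rho\le w/2$. Then $q\ge1$ and $\ell w\le n$. For an inner pair, put $s=|W|/w$ and $Q=P/W$. The power of two $s$ divides $q$, and hence also $y$. Define the *score* of a pair to be $T_3(D_1,C)/(cw^2)$. By (4), an inner pair has score

$$s^2t(Q)+3\theta q+\varepsilon,\qquad 0\le\varepsilon\le\frac{\rho^3}{cw^2}<\frac14.\tag{9}$$

By Lemma 3(i),

$$s^2t(Q)\le s^2\tau(q/s)=q^2-qy+(y-s)(y-2s).\tag{10}$$

Put $\Lambda=\tau(q)+3\theta q$. The difference $\tau(q+1)-\tau(q)$ is $3(q-y+2)$ if $y\ge2$, and $0$ if $y=1$. So by (5) and (6), the score of (7) is

$$\Lambda-3\theta(y-2)\quad\text{if }y\ge2,\qquad\quad\Lambda-3\theta q\quad\text{if }y=1.\tag{11}$$

The pair (7) always exists when $y\ge2$. Note that $y=2$ exactly when $q+2$ is a power of two.

*The case $y\ne2$.* An inner pair with $s\ge2$ has $y\ge4$ and $2\le s\le y$. By convexity in $s$,

$$(y-s)(y-2s)\le(y-2)(y-4)=(y-1)(y-2)-3(y-2).$$

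Its score is therefore below $\Lambda-3(y-2)+1/4$, which is less than (11). So an inner MA pair must have $s=1$, and this requires $\rho+c\le w$. If $\rho>w-c$, it follows that (7) has MA, which completes the proof of (i).

If $\rho\le w-c$, take $C=[0,c)$, $E=[w-\rho,w)$ and $Q=[1,q+1)$. This inner pair has score at least $\Lambda$, which exceeds (11). So every MA pair is inner with $s=1$. In (5) we now have $g=1_Q+\theta1_{\{0\}}$, and $Q$ can be chosen independently of $(E,C)$. Also

$$g^{*j}(0)=\sum_i\binom ji\theta^{j-i}1_Q^{*i}(0).$$

By Lemma 3(ii) with its fractional value equal to zero, $Q=[1,q+1)$ is optimal. Hence some MA pair has the form (8).

*The case $y=2$.* Up to a linear change of coordinates, (8) describes the pairs with

$$D_1=(U\setminus W')\cup E,\qquad E\cup C\subset W'\subset U,\tag{12}$$

where $W'$ and $U$ are subspaces of sizes $2w$ and $\ell w$. The pair (7) has score $\Lambda$. It has the form (12), with $W'=[0,w)\cup[(\ell-1)w,\ell w)$.

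An inner pair has $s=1$ or $s=2$, and in both cases the right side of (10) is $\tau(q)$. Since $t(Q)$ is an integer, (9) shows that an inner MA pair has $t(Q)=\tau(q/s)$. By Lemma 3(i), $P\cup W$ then spans a space $U$ of size $\ell w$. The set $W'=U\setminus P$ has $2w$ elements and consists of $W$ and at most one other coset. It is thus a subspace, and (12) holds. Again some MA pair has the form (8).

Finally, for all pairs of the form (8), identity (4) gives $T_j(D_1,C)=\text{constant}+T_j(E,C)$. Part (ii) follows from Lemma 1, and its last assertion from (3). □

When $S=0$, Theorem 2 gives the reduction of Juan and Palomo (2002) and Butler (2003). Consecutive columns in Yates order were used for a different criterion by Li, Zhao and Zhang (2011). We can also say exactly when the pairs of Cheng and Tang remain optimal beyond $N_2$.

COROLLARY 1. *Let $D_2\cup D_3\cup\{0\}$ be a subspace of size $f\le n/2$. The pair has MA if and only if $c>f/4$.*

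PROOF. Here $\rho=0$ and $y=f/w$. By (4), the pattern does not depend on how the subspace is divided between $D_2$ and $D_3$, and $T_3=cm(m-f)=cw^2q(q-y)$. The pair (7) has $T_3=cw^2\tau(q)$, which is larger if $y\ge4$. If $y\le2$, that is, if $c>f/4$, then $D_1$ in (7) is itself the complement of a subspace. □

EXAMPLE 1. Let $n=16$, $m=8$ and $S=6$, so that $c=w=2$. The design $D_1=[8,16)$ of Cheng and Tang has $(N_2,N_3)=(24,56)$. The MA pair (7) has $D_1=[2,10)$ and $D_3=\{1\}$, with $(N_2,N_3)=(24,48)$. For $n=32$, $m=13$ and $S=12$, where their theorem does not apply, an MA pair is given by $D_1=[8,21)$ and $D_3=[1,7)$, with $N_2=45$.

**4. Applications to prescribed models.** A *model* specifies each of the $S\ge1$ additional effects as a product of major and minor factors. Let $\nu$ be the number of major factors occurring in these products. A pair is *admissible* if it arises from an assignment of columns to factors that gives distinct nonzero columns to the $m+S$ fitted effects. We assume that an admissible pair exists, and comparisons are now among admissible pairs.

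A model is *even* if each additional effect contains an even number of major factors. Block effects, important 2fi's and any combination of these give even models.

Throughout this section $m\ge n/2$, $F=V\setminus D_1=C\cup D_2$ and $f=|F|=c+S$. Since $\partial(D_1,C)=\partial(F,C)$, weak MA is equivalent to maximizing $T_2(F,C)$.

Suppose that $F$ lies in a subspace $W$ of size $w$, so that $D_2\cup D_3$ has minimum rank. Then $D_1=(V\setminus W)\cup E$ with $E\subset W$. By (4), such pairs are ordered exactly as the $w$-run pairs $(E,D_2)$. We ask when an optimal pair must have this form.

4.1. *A stability lemma.* Write $T(X)=T_2(X,X)$ and $\Delta(X)=T([0,|X|))-T(X)$. By Lemma 2, $\Delta(X)\ge0$. For $w/2\le f\le w$, Proposition 1 gives

$$T([0,f))=f^2-(w-f)(2f-w)=w^2/4+3(f-w/2)^2.\tag{13}$$

LEMMA 4. *For each $\eta>0$ there is a $\delta_0>0$ with the following property. Let $w$ be a power of two with $4\le w\le n/2$. Let $F\subset V$ satisfy $(1/2+\eta)w\le|F|\le w$ and $\Delta(F)\le\delta_0w^2$. Then some subspace $W$ of size $w$ satisfies $|F\setminus W|\le\Delta(F)/(3\eta w)$.*

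PROOF. Put $f=|F|$ and $x_0=f-w/2$. For any subspace $W$ of size $w$, put $x=|F\setminus W|$. A zero-sum triple not contained in $W$ has at least two entries outside it, so

$$T(F)\le T([0,f-x))+3x^2.$$

Using (13), and its analogue for $w/2$, we obtain

$$\Delta(F)\ge\begin{cases}6x(x_0-x),&0\le x\le x_0,\\ 3(x-x_0)(w/2-2x),&x_0\le x\le x_0+w/4.\end{cases}\tag{14}$$

In particular,

$$x\le\eta w/2\quad\text{implies}\quad x\le\Delta(F)/(3\eta w).\tag{15}$$

We also use the eigenvalue bound employed by Samotij and Sudakov (2016). Let $A$ be a subset of a space $U$, and let $x$ be the least number of its points outside a hyperplane of $U$. The largest nontrivial Fourier coefficient of $1_A$ is $|A|-2x$. Since $|U|T(A)$ is the sum of the cubes of the coefficients, Parseval's identity gives

$$2x|A|(|U|-|A|)\le|U|\{|A|^2-T(A)\}.\tag{16}$$

Below, $o(\cdot)$ refers to $\delta_0\to0$ with $\eta$ fixed, uniformly in everything else.

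*Claim.* If $F$ lies in a space $U$ of size $2w$, $w/2\le f\le w$ and $\Delta(F)=o(w^2)$, then some subspace of size $w$ omits only $o(w)$ points of $F$.

Choose the hyperplane $W$ of $U$ that minimizes $x$, and put $b=w-f$. By (13) and (16),

$$x\le\frac{w\{b(f-b)+\Delta(F)\}}{f(f+2b)}\le\frac w7+o(w),$$

because $7b^2-5bf+f^2\ge0$. By (14), either $x=o(w)$, and we are done, or $x=x_0+o(w)$.

In the latter case put $F_0=F\cap W$ and $X=F\setminus W$. Then $|F_0|=w/2+o(w)$ and $T(F)=T(F_0)+3T_2(X,F_0)$. Comparison with (13) shows that

$$T(F_0)=|F_0|^2-o(w^2),\qquad T_2(X,F_0)=x^2-o(w^2).$$

By (16), some hyperplane $K$ of $W$ omits only $o(w)$ points of $F_0$. Hence $T_2(X,K)=x^2-o(w^2)$, so one of the two cosets of $K$ in $U\setminus W$ contains only $o(w)$ points of $X$. The union of $K$ and the other coset proves the claim.

Now compress $F$ to an initial segment. Every set in the sequence has $\Delta\le\delta_0w^2$. We prove the conclusion for each of them by backward induction, the last being trivial. Suppose that it holds, with the subspace $W$, for the $z$-compression of a set $F'$ in the sequence. Take a space $U$ of size $2w$ containing $W$ and $z$. Then $|F'\setminus U|\le\delta_0w/(3\eta)$, so the claim applies to $F'\cap U$. For small $\delta_0$, some subspace of size $w$ therefore omits at most $\eta w/2$ points of $F'$. Now (15) gives the conclusion for $F'$, so errors do not accumulate. □

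4.2. *General models.* In this subsection $f\le w$, so that $m=n-w+e$ and $w\le n/2$.

THEOREM 3. *For each $\eta>0$ there is a $\delta>0$ such that every weak MA pair, for every model, has the following properties.*

(i) *If $S+\nu\le\delta w$ and $\nu\le e\le(1/2-\eta)w$, then $|\langle D_3\rangle|=w$.*

(ii) *If the model is even, $(S+\nu)^2\le\delta w$ and $e\le(\sqrt6-2-\eta)w$, then $|\langle D_2\cup D_3\rangle|=w$.*

*The constant $\sqrt6-2$ cannot be increased.*

PROOF. Start with any admissible pair. Keep $D_2$ and the columns of the $\nu$ major factors, and take the first $c$ remaining vectors as the new $C$. This set contains all but at most $S+\nu$ elements of $[0,f)$. A weak MA pair therefore satisfies

$$T(F)\ge T_2(F,C)\ge T([0,f))-3(S+\nu)w.$$

For small $\delta$, Lemma 4 gives a subspace $W$ of size $w$ with

$$x=|F\setminus W|\le(S+\nu)/\eta\le\delta w/\eta.$$

Put $E_0=W\setminus F$, which has $e+x$ elements, and $Y=C\setminus W$.

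(i) Suppose $Y\ne\varnothing$. Since $e\ge\nu$, some $Y'\subset E_0$ of size $|Y|$ avoids the columns of the $\nu$ major factors. Move the major factors on $Y'$ to $Y$. The new pair is admissible.

A triple counted by $T_2(F,C)$ with an entry in $Y$ has a second entry outside $W$, so at most $6x|Y|$ triples are lost. Each element of $Y'$ is the sum of at least $2(f-x)-w\ge2\eta w-2x$ ordered pairs from $F\cap W$. For small $\delta$ the gain exceeds the loss, a contradiction.

(ii) Suppose $x\ge1$. Put $C_0=C\cap W$, $c_0=|C_0|$ and $R=T_2(E_0,W\setminus C_0)$. Then

$$\partial(F\cap W,C_0)=\partial(E_0,C_0)=(e+x)(c_0-e-x)+R.$$

Also $\partial(F\setminus W,C_0)\ge x(c_0-x)$ and $\partial(F,Y)\ge|Y|(f-2x)$. Adding these, and using $f-e-4x\ge0$ for small $\delta$, we get

$$\partial(F,C)\ge e(c-e)+2x(c-e-x)+R.\tag{17}$$

Let $\pi:V\to W$ be a uniformly random linear map fixing $W$ pointwise. For $z\notin W$, the vector $\pi(z)$ is uniform on $W$. With probability at least $1-(S+\nu)^2/w\ge1-\delta$, the map is one-to-one on $D_2\cup\{0\}$ and on the columns of the $\nu$ major factors. The sum

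$$R'=\sum_{z\in D_2\setminus W}T_2(E_0,\{\pi(z)\})$$

has expectation at most $x(e+x)^2/w$. So we can fix a $\pi$ that is one-to-one on both sets and has $R'\le x(e+x)^2/\{(1-\delta)w\}$.

Choose an $e$-subset $E$ of $E_0\setminus\pi(D_2)$, and put $D_1'=(V\setminus W)\cup E$ and $D_2'=\pi(D_2)$. This pair is admissible. Indeed, fix $a\notin W$. Move each minor factor from its column $z$ to $\pi(z)$, and each of the $\nu$ major factors from $z$ to $a+\pi(z)$. Since the model is even, $a$ cancels in every additional effect. The other major factors fill the rest of $D_1'$.

With $C'=W\setminus(E\cup D_2')$, we have

$$\partial(D_1',C')=e(c-e)+T_2(E,E\cup D_2')\le e(c-e)+R+R'.$$

By (17) and optimality, $2x(c-e-x)\le R'$. Put $\beta=e/w$ and recall that $c=w-e-S$. We obtain

$$2-4\beta\le\beta^2+O(\delta/\eta).$$

The positive root of $\beta^2+4\beta-2$ is $\sqrt6-2$, so this is impossible for small $\delta$. Hence $x=0$.

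For sharpness, fix $\beta\in(\sqrt6-2,1/2)$. Take as additional effects all $S=\binom\nu2$ 2fi's among $\nu$ major factors. Let $e=\lfloor\beta w\rfloor$, $n\ge2^\nu w$ and $m=n-w+e$.

Consider first an admissible pair with $F=W\setminus E$ and $|W|=w$. The columns $z_1,\ldots,z_\nu$ of these factors lie in one coset of $W$. By the Cauchy–Schwarz inequality,

$$\partial(F,C)-e(c-e)\ge\sum_{i<j}|(E+z_i)\cap(E+z_j)|\ge S\Big(\frac{e^2}w-\frac e{\nu-1}\Big).$$

Alternatively, take $C=[0,c)$ and choose the $z_i$ linearly independent modulo $[0,w)$. This gives an admissible pair with

$$\partial(F,C)\le(e+S)(c-e-S)+Sc\le e(c-e)+2S(w-2e).$$

Since $\beta^2>2-4\beta$, the second pair is strictly better when $\nu$ is a sufficiently large constant and $w$ is large. □

4.3. *Designs when some 2fi's are important.* For many sets of important 2fi's the bound (3) is attained, with explicit conditions on $w$. Represent the 2fi's by the $S$ edges of a graph $G$ on $\nu$ vertices. Suppose that the vertices can be ordered so that each has at most $d$ earlier neighbors. For a forest we may take $d=1$.

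THEOREM 4. *Let $m\ge n/2$.*

(i) *Suppose that $f\le w$ and that $G$ has a proper coloring with $2^b$ colors, where $c\ge(1-2^{-b})w$ and $w\ge2^b(\nu+dS)$. Then the minimum of $N_2$ is* (3). *The weak MA pairs are exactly the admissible pairs with $D_1=(V\setminus W)\cup E$, where $W$ is a subspace of size $w$, $E\subset W$ and $E+E\subset C\subset W$.*

(ii) *Suppose that $f>w$, $G$ is a forest and $w\ge2(\nu+S)$. Then some admissible pair has the same word length pattern as* (7), *and it has MA.*

PROOF. (i) Take subspaces $K\subset W$ of sizes $w/2^b$ and $w$, and a vector $a\notin W$. Identify the colors with the cosets of $K$ in $a+W$. Assign columns to the vertices in order, each within the coset of its color, keeping the vertex columns distinct and the edge sums distinct. At most $\nu-1+d(S-1)<|K|$ choices are forbidden at each step, so this succeeds, and $D_2\subset W\setminus K$.

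Since $e+S=w-c\le|K|$, any coset of $K$ in $W\setminus K$ contains an $e$-set $E$ disjoint from $D_2$. With $D_1=(V\setminus W)\cup E$ we have $E+E\subset K\subset C$, so (3) is attained.

Conversely, apply Proposition 1 to $X=F$ for a pair attaining (3). As $f=w-e>e$, the set $P$ is nonempty and has at most $w$ elements. As $0\in F$, it follows that $P=\langle C\rangle$ and $F=P\setminus E$.

(ii) Here $n\ge4w$ and $e=f-w\le S<w/2$. Take subspaces $K\subset W$ of sizes $w/2$ and $w$, and vectors $a,a'$ that are independent modulo $W$. Mark any $e$ edges. Assign distinct columns in $a+\langle W,a'\rangle$ to the vertices in order, so that the edge sums are distinct, lie in $a'+K$ for marked edges, and lie in $W\setminus K$ for the others. Each step offers at least $w/2$ choices, of which fewer than $\nu+S$ are forbidden.

Let $E$ be the set of marked sums, and put $D_1=V\setminus(W\cup E)$. Then $K\subset C\subset W$, so this is a normal outer pair. Its function $g$ agrees with that of (7) up to a linear map, and (5) shows that the patterns coincide. Since $\rho=w-e>w/2$, Theorem 2(i) applies. □

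For bipartite graphs we may take $b=1$, and the condition on $c$ then holds automatically. This covers, for example, any set of interactions between control factors and noise factors. For forests with $w\ge2(\nu+S)$, the two parts together show that (3) is the exact minimum for every $m\ge n/2$.
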